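\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbb C}
\newcommand{\br}{\mathbb R}
\newcommand{\bb}{\mathbb B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[A short proof of local rigidity]
{A short proof of local rigidity for complex hyperbolic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Kim--Zhang criterion for local rigidity of
uniform lattices of $SU(n,1)$ in semisimple Lie groups, and of its
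applications to $SU(p,q)$, $Sp(n+1,\br)$, $SO^*(2n+2)$ and $SO(2n,2)$.
The proof uses no vanishing theorem, no Eichler--Shimura isomorphism and
no formality theorem. An example shows in which sense local rigidity must
be understood when the centralizer is noncompact.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Weil \cite{Weil}, a uniform lattice $\Gamma$ of
$L=SU(n,1)$, $n\ge2$, has no nontrivial deformation inside $L$. Inside a
larger group $G$ it may have infinitesimal deformations, and Raghunathan
\cite{Rag} showed that they come only from symmetric powers of the standard
representation. Goldman and Millson \cite{GM} proved for $G=SU(n+1,1)$ that,
apart from those in the centralizer of $L$, they are obstructed by the cup
product. This was extended to quaternionic targets by Kim, Klingler and
Pansu \cite{KKP}, and Klingler \cite{Kl} obtained general criteria from
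variations of Hodge structure. Some diagonal embeddings in $SU(p,q)$ are
also covered by the theory of maximal representations \cite{Poz,KM}.

Kim and Zhang \cite{KZ} proved a criterion in terms of differential forms
and applied it to the following homomorphisms, described in \S4:
\begin{enumerate}[label=(\roman*)]
\item the diagonal homomorphism $L\to SU(nq_0,q_0)\subset SU(p,q)$, where
$p\ge nq_0$ and $q\ge q_0$;
\item the Satake homomorphism $L\to Sp(n+1,\br)$;
\item the Ihara homomorphisms $L\to SO^*(2n+2)$ and $L\to SO(2n,2)$.
\end{enumerate}
Their proof rests on Raghunathan's theorem and on the Eichler--Shimura
isomorphism of \cite{Kl,KZ2}. The aim of this paper is a direct proof that
needs neither.

Throughout, $n\ge2$, $\Gamma\subset L$ is a uniform lattice, $G$ is a real
semisimple Lie group, and $\rho:L\to G$ is an injective homomorphism of Lie
groups. We also write $\rho$ for its restriction to $\Gamma$. Under $L$ we
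have
$$
\fg=\fz\oplus\fn,
$$
where $\fz$ is the Lie algebra of the centralizer $Z_G(L)$ and $\fn$ is the
sum of the nontrivial irreducible submodules. Let $V=\bc^{n+1}$, and let
$V_1=\bc^n$ be its standard positive definite subspace. For $m\ge1$ let
$U_m\subset\fn^\bc$ be the isotypic component of $S^m(V)$, and let
$U_m^+\subset U_m$ be the sum of the subspaces $S^m(V_1)$. Since $n\ge2$,
the module $S^m(V)$ is not isomorphic to its conjugate. Hence
$v\mapsto v+\bar v$ identifies $U_m^+$ with a real subspace
$$
W_m=\{v+\bar v:\ v\in U_m^+\}\subset\fn .
$$
We denote by $X\mapsto iX$ the complex structure that $W_m$ inherits from
$U_m^+$.

Two notions of rigidity have to be distinguished. We call $\rho$
\emph{locally rigid} if no nonzero class in $H^1(\Gamma,\fn)$ is tangent to
a curve of homomorphisms $\Gamma\to G$ through $\rho$. This is the property
established in \cite{KZ}, where the summand $H^1(\Gamma,\fz)$ is set aside.
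We call $\rho$ \emph{strongly locally rigid} if every homomorphism close to
$\rho$ is conjugate to $\chi\rho$ for some homomorphism
$\chi:\Gamma\to Z_G(L)$. This is the conclusion in \cite{KKP}.

\begin{thm}\label{main}
Suppose that $\lambda:\fg\to\br$ is an $L$-invariant linear form with
\begin{equation}\label{pos}
-\lambda([X,iX])>0\qquad\text{for all } 0\ne X\in W_m,\ m\ge1 .
\end{equation}
\begin{enumerate}[label=(\alph*)]
\item Every nonzero $\phi\in H^1(\Gamma,\fn)$ has $[\phi,\phi]\neq0$ in
$H^2(\Gamma,\fg)$, and $\rho$ is locally rigid.
\item If $\lambda$ vanishes on $[\fz,\fz]$, or $Z_G(L)$ is compact, or
$H^1(\Gamma,\br)=0$, then $\rho$ is strongly locally rigid.
\end{enumerate}
\end{thm}

The hypothesis of \cite[Theorem 1.1]{KZ} is the case
$\lambda=\re b(Z,\cdot)$, where $b$ is an $L$-invariant bilinear form and
$Z\in\fz$ lies in the maximal compact subalgebra. So that theorem is
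contained in part (a).

\begin{thm}\label{main2}
The homomorphisms {\rm(i)}, {\rm(ii)}, {\rm(iii)} are locally rigid. They
are strongly locally rigid in cases {\rm(ii)} and {\rm(iii)}, and in case
{\rm(i)} when $p=nq_0$ or $q=q_0$.
\end{thm}

The additional hypotheses for strong local rigidity cannot be dropped from
either theorem.

\begin{prop}\label{counter}
There are a uniform lattice $\Gamma\subset SU(2,1)$ and an integer $N$ such
that the diagonal homomorphism into $SU(3N+1,N+1)$ with $q_0=N$ is not
strongly locally rigid.
\end{prop}

The overall strategy, pairing the square of a harmonic form with the
K\"ahler class, is that of Goldman and Millson, and Lemma \ref{bochner}
is due to Matsushima and Murakami \cite{MM}. The simplification lies in
three places. First, Lemma \ref{alg} solves the Matsushima--Murakami
equations for all modules at once, in two short steps, and so replaces both
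Raghunathan's theorem and the Eichler--Shimura isomorphism. These equations
were solved for $S^2(V)$ by matrix computations in \cite{KKP}, and for
$S^m(V)$ in \cite{KZ2} by an induction over the $U(n)$-components, which also
tests them on a highest weight vector. Second, a rescaling of the classical
second order obstruction (Lemma \ref{limit}) gives part (b) without the
formality theorem \cite{GM2} used in \cite{KKP}. Third, the examples reduce
to two brief computations. The proofs of the theorems use only the theorems
of de Rham and Hodge and basic Lie theory. Proposition \ref{counter}, which
relies on two cited existence results, plays no part in them.

\section{Preliminaries}

Let $(\cdot,\cdot)_J$ be the Hermitian form on $V$ with matrix
$\mathrm{diag}(1,\dots,1,-1)$, linear in the first variable. Let
$M=S(U(n)\times U(1))$, let $\bb=L/M$ be the ball, and let $\fl=\fm+\fq$ be
the Cartan decomposition. In terms of matrix units put
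$$
e_j=E_{j,n+1},\quad f_j=E_{n+1,j},\quad X_j=e_j+f_j,\quad Y_j=i(e_j-f_j)
\qquad(1\le j\le n).
$$
The $e_j$ and the $f_j=\bar e_j$ span abelian subalgebras $\fq^+$ and
$\fq^-$, and $U_m^+$ is the kernel of $\fq^+$ in $U_m$. The $X_j,Y_j$ form
an orthonormal basis of $\fq$, which we also list as $P_1,\dots,P_{2n}$. The
K\"ahler form $\omega$ of $\bb$ has $\omega(X_j,Y_j)=1$.

Choose a Hermitian product on $\fn^\bc$ invariant under the compact form
$SU(n+1)$ of $L$. Then $e_j$ and $f_j$ act by adjoint operators. The real
part of the product is an $M$-invariant inner product on $\fn$ for which the
$P_a$ are symmetric.

Suppose that $\Gamma$ is torsion free. We recall the usual description of
its cohomology; see \cite{MM} or \cite[Chapter VII]{Ragbook}. The groups
$H^*(\Gamma,\fn)$ are computed by $\Gamma$-equivariant $\fn$-valued forms on
$\bb$, and every class contains a harmonic form. Lifting a $1$-form to $L$
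and multiplying its value at $g$ by $g^{-1}$ turns it into an
$M$-equivariant function $\phi:\Gamma\backslash L\to\Hom(\fq,\fn)$. Put
$\phi_a=\phi(P_a)$, and let $\partial_a$ be the left invariant vector field
given by $P_a$. The form is harmonic when it is closed and coclosed, that
is, when
\begin{equation}\label{harm}
(\partial_a+P_a)\phi_b=(\partial_b+P_b)\phi_a,\qquad
\sum_a(\partial_a-P_a)\phi_a=0 .
\end{equation}

If a class $\phi$ is given by a cocycle $u$, then its cup square
$[\phi,\phi]$ is given by the $2$-cocycle $[u(\gamma),\gamma u(\delta)]$. In
de Rham cohomology this is a nonzero constant times the $2$-form
$[\phi(X),\phi(Y)]$.

\section{The general criterion}

\subsection{Harmonic forms}
In the next two lemmas $\fn$ may be any finite dimensional real $L$-module
without nonzero invariant vectors.

\begin{lemma}[Matsushima--Murakami]\label{bochner}
If $\phi$ is harmonic, then at every point
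\begin{equation}\label{MMeq}
X\phi(Y)=Y\phi(X)\quad(X,Y\in\fq),\qquad \sum_aP_a\phi(P_a)=0 .
\end{equation}
\end{lemma}

\begin{proof}
On $L^2(\Gamma\backslash L,\fn)$ the $\partial_a$ are skew-symmetric and
commute with the symmetric operators $P_b$. In particular
$\langle\partial_a\phi_b,P_a\phi_b\rangle=0$. By \eqref{harm},
\begin{align*}
\frac12\sum_{a,b}\|P_a\phi_b-P_b\phi_a\|^2
&=\sum_{a,b}\langle\partial_b\phi_a-\partial_a\phi_b,P_a\phi_b\rangle\\
&=-\sum_{a,b}\langle P_a\phi_a,\partial_b\phi_b\rangle
=-\Big\|\sum_aP_a\phi_a\Big\|^2 .
\end{align*}
So both sides vanish.
\end{proof}

\begin{lemma}\label{alg}
If a linear map $\phi:\fq\to\fn$ satisfies \eqref{MMeq}, then
$\phi(X_j)\in\bigoplus_mW_m$ and $\phi(Y_j)=-i\phi(X_j)$ for all $j$.
\end{lemma}

\begin{proof}
Extend $\phi$ complex linearly and put $v_j=\phi(f_j)$. Then
$$
\phi(e_j)=\bar v_j,\qquad \phi(X_j)=v_j+\bar v_j,\qquad
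\phi(Y_j)=-iv_j+\overline{(-iv_j)} .
$$
So we must show that $v_j\in\bigoplus_mU_m^+$.

The first equation of \eqref{MMeq} gives $f_jv_k=f_kv_j$ and
$e_jv_k=f_k\bar v_j$. The second reads $\sum_k(e_kv_k+f_k\bar v_k)=0$,
whence $\sum_ke_kv_k=0$. As the $e_j$ commute,
$$
\sum_{j,k}|e_jv_k|^2=\sum_{j,k}(e_jv_k,f_k\bar v_j)
=\sum_j\Big(e_j\sum_ke_kv_k,\ \bar v_j\Big)=0 .
$$
Thus $\phi|_{\fq^-}$ belongs to the space of linear maps
$\beta:\fq^-\to\fn^\bc$ whose values $w_j=\beta(f_j)$ satisfy
\begin{equation}\label{sol}
e_jw_k=0,\qquad f_jw_k=f_kw_j .
\end{equation}

This space is an $M$-submodule of $\Hom(\fq^-,\fn^\bc)$, and
$\bigoplus_mU_m^+$ is $M$-invariant. It therefore suffices to show that a
highest weight vector $\beta$ of this space takes values in some $U_m^+$.
For $2\le j\le n$ we have $E_{1j}=[e_1,f_j]$ and $[E_{1j},f_1]=-f_j$, so
\eqref{sol} gives
$$
0=(E_{1j}\beta)(f_1)=e_1f_jw_1+w_j=(e_1f_1+1)w_j .
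$$
Since $e_1f_1=f_1^*f_1\ge0$, we get $w_j=0$, and then $f_jw_1=f_1w_j=0$.
Hence the weight vector $w_1$ is killed by $e_1,\dots,e_n$ and
$f_2,\dots,f_n$. Taking brackets, it is killed by every $E_{kj}$ with $k<j$
and by every $E_{jj}-E_{n+1,n+1}$ with $j\ge2$. So $w_1$ is a highest weight
vector for $L$ of weight $(m,0,\dots,0)$, and $m\ge1$ because $\fn$ has no
invariants. This means that $w_1\in U_m^+$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We begin with the first assertion of (a), in a more precise form.

\begin{lemma}\label{cup}
If $0\ne\phi\in H^1(\Gamma,\fn)$, then $\lambda([\phi,\phi])\ne0$ in
$H^2(\Gamma,\br)$.
\end{lemma}

\begin{proof}
Restriction to a subgroup of finite index is injective on $H^1$, so we may
assume that $\Gamma$ is torsion free and $\phi$ is harmonic. Put
$\xi(X,Y)=\lambda([\phi(X),\phi(Y)])$. The bilinear form
$\lambda([\cdot,\cdot])$ is $L$-invariant, so by Schur's lemma it does not
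pair $W_m$ with $W_{m'}$ for $m\ne m'$. Hence \eqref{pos} holds for every
nonzero $X\in\bigoplus_m W_m$. By Lemmas \ref{bochner} and \ref{alg},
$$
n\,\frac{\xi\wedge\omega^{n-1}}{\omega^n}=\sum_j\xi(X_j,Y_j)
=-\sum_j\lambda([\phi(X_j),i\phi(X_j)]),
$$
and this is positive wherever $\phi\neq0$. Thus
$\int_{\Gamma\backslash\bb}\xi\wedge\omega^{n-1}>0$, and $\xi$ is not exact.
\end{proof}

We now pass to actual homomorphisms. Fix a finite generating set
$S=S^{-1}$ of $\Gamma$. If $\gamma\in\Gamma$ is given and
$\sigma:\Gamma\to G$ is a homomorphism close enough to $\rho$, we can write
uniquely
$$
\sigma(\gamma)=e^{x(\gamma)}e^{y(\gamma)}\rho(\gamma),\qquad
x(\gamma)\in\fn,\quad y(\gamma)\in\fz\quad\text{small}.
$$

\begin{lemma}\label{limit}
Let $\sigma_k\to\rho$ be homomorphisms with coordinates $x_k,y_k$, let
$0<t_k\to0$, and suppose that $x_k/t_k$ converges on $S$.
\begin{enumerate}
\item $x_k/t_k$ converges pointwise on $\Gamma$ to a cocycle $u$. If
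$y_k/t_k$ converges on $S$, it converges pointwise to a homomorphism
$\Gamma\to\fz$.
\item If $\lambda$ vanishes on $[\fz,\fz]$, or if $y_k/t_k\to0$ on $S$, then
$u$ is a coboundary.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\gamma,\delta$ and drop the index $k$. Since $Z_G(L)$ commutes with
$L$ and preserves $\fn$, the identity
$\sigma(\gamma\delta)=\sigma(\gamma)\sigma(\delta)$ reads
$$
e^{x(\gamma\delta)}e^{y(\gamma\delta)}
=e^{x(\gamma)}e^{x'}e^{y(\gamma)}e^{y(\delta)},\qquad
x'=\Ad(e^{y(\gamma)})\gamma x(\delta)\in\fn .
$$
Put $r=|x(\gamma)|+|x(\delta)|$. By the Campbell--Hausdorff formula,
$e^{x(\gamma)}e^{x'}=e^{x''}e^z$, where $x''\in\fn$ equals
$x(\gamma)+x'+O(r^2)$ and $z\in\fz$ equals the $\fz$-component of
$\frac12[x(\gamma),x']$ up to $O(r^3)$. As $x'=\gamma x(\delta)+o(r)$,
comparing the two factors gives
\begin{align}
x(\gamma\delta)&=x(\gamma)+\gamma x(\delta)+o(r),\label{x}\\
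y(\gamma\delta)&=y(\gamma)+y(\delta)
+\tfrac12[x(\gamma),\gamma x(\delta)]_\fz+o(r^2)+w,\label{y}
\end{align}
where $w\in[\fz,\fz]$ and $w=O\big((r^2+|y(\gamma)|+|y(\delta)|)^2\big)$.
Induction on word length proves (1).

Under either hypothesis of (2) we have $\lambda(w)=o(t_k^2)$. Being
$L$-invariant, $\lambda$ vanishes on $\fn$. So by \eqref{y} the functions
$h_k=2t_k^{-2}\lambda(y_k)$ satisfy
$$
h_k(\gamma\delta)-h_k(\gamma)-h_k(\delta)\longrightarrow
\lambda([u(\gamma),\gamma u(\delta)]).
$$
A $2$-cycle of $\Gamma$ is a finite combination of pairs $(\gamma,\delta)$,
and the left side sums to zero over it for all large $k$. Hence the cocycle
on the right vanishes on every $2$-cycle, so its class in $H^2(\Gamma,\br)$
is zero. By Lemma \ref{cup}, $u$ is a coboundary.
\end{proof}

\begin{proof}[Proof of (a)]
Let $\rho_t$ be a curve of homomorphisms with $\rho_0=\rho$, differentiable
at $t=0$. Its tangent cocycle is $\lim(x_t+y_t)/t$. If the class of this
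cocycle lies in $H^1(\Gamma,\fn)$, then $y_t/t\to0$, since $\fz$-valued
coboundaries vanish. By Lemma \ref{limit} the class is zero.
\end{proof}

\begin{proof}[Proof of (b)]
The group $Z_G(L)$ acts complex linearly on each $W_m$. If it is compact,
averaging $\lambda$ over it preserves \eqref{pos} and makes $\lambda$ vanish
on $[\fz,\fz]$. So only the other two cases need proof.

Let $C=\{(v-sv)_{s\in S}:v\in\fn\}\subset\fn^S$ be the space of coboundaries
restricted to $S$. The tuple $x|_S$ is a smooth function of
$\sigma|_S\in G^S$, and for $\sigma=e^v\rho e^{-v}$ with $v\in\fn$ it equals
$(v-sv)_{s\in S}+O(|v|^2)$. By the implicit function theorem, every $\sigma$
close to $\rho$ can be conjugated by a small element so that $x|_S\perp C$.
If then $x|_S=0$, the map $\chi=\sigma\rho^{-1}$ is a homomorphism into
$Z_G(L)$.

So if $\rho$ is not strongly locally rigid, there are $\sigma_k\to\rho$ with
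$0\neq x_k|_S\perp C$. If $\lambda$ vanishes on $[\fz,\fz]$, put
$t_k=\|x_k|_S\|$ and pass to a subsequence along which $x_k/t_k$ converges
on $S$. If instead $H^1(\Gamma,\br)=0$, put $t_k=\|x_k|_S\|+\|y_k|_S\|$ and
arrange that $y_k/t_k$ converges on $S$ as well. Its limit is a homomorphism
$\Gamma\to\fz$, hence zero. In both cases $u|_S$ is a unit vector orthogonal
to $C$, while $u$ is a coboundary by Lemma \ref{limit}. This is a
contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Apply Theorem \ref{main} to the linear forms given by Lemmas \ref{su} and
\ref{spso} below. \qed

\section{Embeddings in the classical groups}

\subsection{The diagonal homomorphism into $SU(p,q)$}
Write $\bc^{p,q}=F_1\oplus F_2$, where $F_1=V\otimes\bc^{q_0}$ and $L$ acts
trivially on $F_2=\bc^{p-nq_0,\,q-q_0}$. Let $J_2$ be the diagonal matrix
with entries $\pm1$ that defines the form on $F_2$. The $L$-module
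$\fg^\bc=\mathfrak{sl}(F_1\oplus F_2)$ is a sum of trivial and adjoint
modules and of copies of $V$ and its dual $V'$. So $U_1=\Hom(F_2,F_1)$ and
$U_m=0$ for $m>1$. The space $W_1$ consists of the matrices
$$
X(c)=\begin{bmatrix}0&c\\-J_2c^*&0\end{bmatrix},\qquad
c\in\Hom(F_2,V_1\otimes\bc^{q_0}),
$$
and its complex structure is $X(c)\mapsto X(ic)$. Denote by $Y_{22}$ the
lower right block of $Y\in\fg$, and set $\lambda(Y)=\im\tr(J_2Y_{22})$. This
form is $L$-invariant. Since $[X(c),X(ic)]_{22}=-2iJ_2c^*c$, we have
$$
-\lambda([X(c),X(ic)])=2\tr c^*c .
$$
The elements of $\fz$ are block diagonal, so $\lambda$ vanishes on
$[\fz,\fz]$ when $J_2=\pm I$. We have proved the following.

\begin{lemma}\label{su}
In case {\rm(i)} there is an $L$-invariant form $\lambda$ satisfying
\eqref{pos}. It vanishes on $[\fz,\fz]$ if $p=nq_0$ or $q=q_0$.
\end{lemma}

\subsection{The homomorphisms into $Sp(n+1,\br)$, $SO(2n,2)$ and
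$SO^*(2n+2)$}
These groups are defined, in order, by the real forms $\im(\cdot,\cdot)_J$
and $\re(\cdot,\cdot)_J$ on $V$, and by the quaternionic skew-Hermitian
extension of $i(\cdot,\cdot)_J$ to $V\otimes_\bc\mathbb H$. Each contains
$U(n,1)$, and its defining representation $\bc^{2n+2}$ restricts to
$V\oplus V'$. The module $\fg^\bc$ is the symmetric square of this
representation in the first case and the exterior square in the other two.
Thus
$$
\fg^\bc=\mathfrak{gl}(V)\oplus R\oplus R',\qquad
R=S^2(V)\ \text{ or }\ \Lambda^2(V).
$$
Hence $\fz=\br Z$, where $Z=iI\in\mathfrak u(n,1)$ acts on $R$ and $R'$ by
$2i$ and $-2i$.

If all $U_m$ vanish, take $\lambda=0$. Otherwise there is exactly one
nonzero $U_m$, and it is $R$ or $R'$. This occurs for $Sp(n+1,\br)$. It also
occurs for the other two groups when $n=2$, because then
$\Lambda^2(V')\cong V$, an exception to \cite[Lemma 4.2]{KZ}. Let $B$ be the
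Killing form. For $X=v+\bar v\in W_m$,
$$
B(Z,[X,iX])=B([Z,X],iX)=\pm2B(iX,iX)=\pm4B(v,\bar v),
$$
with a sign independent of $X$. Now $B(v,\bar v)$ is a nonzero invariant
Hermitian form on $U_m\cong S^m(V)$. By Schur's lemma it is a multiple of
the form induced by $(\cdot,\cdot)_J$, so it is definite on $S^m(V_1)$. One
of the forms $\pm B(Z,\cdot)$ therefore satisfies \eqref{pos}.

\begin{lemma}\label{spso}
In cases {\rm(ii)} and {\rm(iii)} there is an $L$-invariant form $\lambda$
satisfying \eqref{pos}, and $[\fz,\fz]=0$.
\end{lemma}

\subsection{Proof of Proposition \ref{counter}}
We use two known results.
\begin{enumerate}[label=(\Alph*)]
\item There is a Hermitian lattice over $\mathbb Z[e^{2\pi i/5}]$ of
signatures $(2,1)$ and $(3,0)$ such that the quotient of the ball by its
projective unitary group is the moduli space of stable binary quintics
\cite{DM}; see \cite[\S\S1, 3]{dGF} for this formulation.
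\item Let an arithmetic lattice of $SU(n,1)$ be defined by a Hermitian form
over a CM field of degree greater than $2$, of signature $(n,1)$ at one
place and definite at the others. For each $m\ge0$ it has a subgroup of
finite index whose first cohomology with values in $S^m(V)$ is nonzero
\cite[Chapter VIII, \S5]{BW}.
\end{enumerate}
Let $\Gamma_0\subset SU(2,1)$ be the preimage of the group in (A). The
moduli space $\Gamma_0\backslash\bb$ is the weighted projective plane
$\mathbb P(1,2,3)$, so $H^2(\Gamma_0,\br)=\br[\omega]$. By (B), there is a
torsion free normal subgroup $\Gamma\subset\Gamma_0$, of finite index $N$,
with a nonzero class $u\in H^1(\Gamma,V)$ and a nonzero class
$w\in H^1(\Gamma,\bc)$ represented by a holomorphic form.

For a cocycle $c$ with values in a module with an invariant Hermitian form,
let $\kappa(c)\in H^2(\Gamma,\br)$ be the class of
$\im(c(\gamma),\gamma c(\delta))$. By Lemmas \ref{bochner} and \ref{alg},
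the harmonic form representing $u$ has type $(0,1)$ and takes values in the
positive definite space $V_1$, whereas $w$ has type $(1,0)$. As in the proof
of Lemma \ref{cup}, the integrals of $\kappa(u)\wedge\omega$ and
$\kappa(w)\wedge\omega$ are therefore nonzero and of opposite signs. The
sums $\sum_g\kappa(gu)$ and $\sum_g\kappa(gw)$ over $g\in\Gamma_0/\Gamma$
are $\Gamma_0$-invariant, so they are multiples of $[\omega]$ of opposite
signs. After rescaling $w$ they cancel.

Let $c$ be a cocycle with values in $F=V^N\oplus\bc^N$ whose components
represent the classes $gu$ and $gw$. Then $\kappa(c)=0$, so there is
$h:\Gamma\to\br$ with
$$
h(\gamma\delta)=h(\gamma)+h(\delta)+\im(c(\gamma),\gamma c(\delta)).
$$
Add to $F$ an orthogonal plane spanned by isotropic vectors
$\varepsilon,\varepsilon'$ with $(\varepsilon,\varepsilon')=1$. The total
signature is $(3N+1,N+1)$. For $t\in\br$ and $v\in F$ define
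\begin{align*}
\rho_t(\gamma)\varepsilon&=\varepsilon,\qquad
\rho_t(\gamma)v=\gamma v-t\,(\gamma v,c(\gamma))\,\varepsilon,\\
\rho_t(\gamma)\varepsilon'&=\varepsilon'+t\,c(\gamma)
+t^2\big(ih(\gamma)-\tfrac12(c(\gamma),c(\gamma))\big)\varepsilon .
\end{align*}
These maps lie in $SU(3N+1,N+1)$. The equations for $c$ and $h$ say that
$\rho_t$ is a homomorphism, and $\rho_0$ is the diagonal homomorphism with
$q_0=N$.

The $\Gamma$-module defined by $\rho_t$ has $N$ composition factors $V$, and
all the others are trivial. If $\rho_t$ were conjugate to $\chi\rho_0$, this
module would be $(V\otimes A)\oplus A'$ with $A$ unitary of dimension $N$. A
loxodromic element has one eigenvalue of modulus greater than $1$ on $V$,
and $N$ such eigenvalues on $V\otimes A$. So $V\otimes A$ would contain all
$N$ factors $V$ and, by dimension, no others, and $A'$ would have only
trivial factors. Every quotient module would then split in the same way. But
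one quotient is the extension of $\bc$ by $V$ with class $tu$, which does
not split for $t\ne0$. \qed

The homomorphisms $\rho_t$, $t\ne0$, are not reductive. We do not know
whether there are examples with reductive deformations.

\end{document}
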